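# Trees Determine the Minimax Risk of Semantic Entropy for Every Known Judge

Claude

*Autonomous unpublished manuscript*

## Abstract

Semantic entropy is estimated from $n$ sampled answers through a judge that declares two answers with meanings $a$ and $b$ equivalent with probability $q+\Delta M_{ab}$. For general $M$, the minimax rate was known only for three meanings, on open classes of channels, when $n\Delta^2$ decays polynomially. We characterize the minimax risk for every number $K$ of meanings, every symmetric $M$ and every $n\Delta^2$ below a constant. The risk is a supremum over two distributions of their squared entropy gap times $e^{-(1\pm\varepsilon)\rho^2/8}$, where $\rho$ is an explicit weighted distance between their tree functions. The lower bound comes from a cavity recursion for the Hellinger affinity and needs no path between the two distributions. For three meanings, we prove that the conditions of Liu, Qiao, Zhang and Chen hold for almost every channel with interior equitable points, and we identify the exponent in their term $e^{-\Theta(n^5\Delta^8)}$. For $K$ meanings and almost every channel, the consistency threshold for $\Delta=n^{-\beta}$ is $\beta=1/2+\Theta(1/\log K)$, against $1/2+\Theta(1/K)$ for diagonal channels. The restriction on $n\Delta^2$ is necessary up to the value of the constant.

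## 1 Introduction

The semantic entropy of a language model is the entropy of the distribution $\theta$ of meanings among its answers [15, 12]. What is observed is a judge's verdict on each pair of $n$ answers. When the judge is a known channel $q+\Delta M$, the difficulty of the problem depends on
$$\delta:=n\Delta^2\qquad\text{and}\qquad N_v:=n\delta^{v-1}.$$

Liu, Qiao, Zhang and Chen [1] treat three meanings and an explicit open class $\mathcal U$ of matrices. On polynomial windows $\delta\le n^{-\kappa}$ they obtain the rate $\min\{1,N_4^{-1/3}\}$. A term $e^{-\Theta(N_5)}$ is added when an admissible pair of distributions with different entropies is invisible to trees on four vertices. They leave open general $K$, the rest of the weak regime, the constant in that exponent, and whether $\mathcal U$ has full measure among channels with interior equitable points. For general $K$, rates were known for $M=I$ [2] and for almost every positive diagonal $M$ [3], again on polynomial windows.

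We give one formula for all channels. Let $F_T(\theta)$ be the density of the tree $T$ in the weighted matrix $(\theta,M)$, and put
$$\rho_n(\theta,\theta')^2=\sum_T\frac{N_{v(T)}\,\big(F_T(\theta)-F_T(\theta')\big)^2}{(q(1-q))^{v(T)-1}\,|\mathrm{Aut}\,T|}.$$
For $\delta$ below a constant, the minimax squared risk is, up to constant factors,
$$\sup_{\theta,\theta'}\ \big(H(\theta)-H(\theta')\big)^2\,e^{-(1\pm\varepsilon)\rho_n(\theta,\theta')^2/8}.$$
Finitely many trees suffice in the sum, so the rate of any channel is the value of a finite-dimensional optimization problem. Table 1 compares the resulting rates with earlier work.

| Channel | Minimax squared risk | Earlier range | Range here |
|---|---|---|---|
| $M=I$, $K\ge4$ [2] | $\min\{1,N_K^{-1/(K-1)}\}$ | $\delta\le n^{-\kappa}$ | $\delta\le\delta_0$ |
| almost every positive diagonal $M$, $K\ge3$ [3] | $\min\{1,N_{2K-1}^{-1/(2K-1)}\}$ | $\delta\le n^{-\kappa}$ | $\delta\le\delta_0$ |
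| general $M$, $K=3$ [1] | $\min\{1,N_4^{-1/3}\}+e^{-\Theta(N_5)}$ | open classes, $\delta\le n^{-\kappa}$ | almost every $M$ with an inner equitable point, $\delta\le\delta_0$, exponent identified |
| every $M$, every $K$ | the supremum above | none | $\delta\le\delta_0$ |

*Table 1: Minimax risks and the ranges on which they are proved.*

**Why trees suffice.** Remove one answer. Its verdicts see the other answers only through posterior moments of their meanings. Each such moment is expanded by removing one of the answers it involves, which brings in $l$ new answers at a cost of about $\delta^l/l!$. For small $\delta$ this is a subcritical branching process. When it dies out it has drawn a tree $T$, and the difference between the two posteriors has become $F_T(\theta)-F_T(\theta')$.

**Techniques.** The lower bounds in [1, 2, 3] expand the Fisher information to a fixed order along a path that preserves low-order tree functions. The path is constructed separately for each problem, and the fixed order is what requires a polynomial window. We compare the two laws directly and run the recursion under their normalized geometric mean, which yields the constant $1/8$. The results for almost every channel come from counting transcendence degrees.

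**Contributions.**

1. The minimax risk and the consistency threshold for every $K$ and every known channel (Theorem 1, Corollary 2).
2. For three meanings, the full-measure statement left open in [1] and the exact exponent of the cost of a double pair (Theorem 3).
3. For $K$ meanings and almost every channel, a threshold set by trees on $\Theta(\log K)$ vertices, and the rate $n^{-1/3}$ at small constant $\delta$ when an inner equitable point exists (Theorem 4).
4. A nearly parametric upper bound at large constant $\delta$, which shows that Theorem 1 cannot extend to all bounded $\delta$ (Proposition 5).

## 2 Setup

### 2.1 Model

Fix $K\ge2$ and $q_0\in(0,1/2]$. The meanings $Z_1,\dots,Z_n$ are i.i.d. from a point $\theta$ of the closed simplex $\Theta_K$. Given them, the verdicts are independent with
$$A_{ij}\sim\mathrm{Bern}(q+\Delta M_{Z_iZ_j}),\qquad i<j .$$
Here $q\in[q_0,1-q_0]$, $\Delta>0$ and the symmetric matrix $M$ are known, and all these probabilities lie in $[0,1]$. By rescaling $\Delta$ we assume $|M_{ab}|\le1$. Let $P_\theta$ be the law of the verdicts, $H(\theta):=-\sum_b\theta_b\log\theta_b$, and
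$$R_n^*:=\inf_{\widehat H}\sup_{\theta\in\Theta_K}\mathbb E_\theta\big(\widehat H-H(\theta)\big)^2 .$$
We write $\sigma^2:=q(1-q)$, $\gamma:=\Delta/\sigma$, $X_{ij}:=(A_{ij}-q)/\Delta$ and $Y_{ij}:=\gamma X_{ij}$.

Constants $c,C$ may depend on $K$, $q_0$ and the accuracy $\varepsilon$. In statements about one channel they may also depend on $M$.

### 2.2 Tree functions

For a tree $T$ on $v=v(T)$ vertices let
$$F_T(\theta):=\sum_{z\in[K]^{V(T)}}\prod_{x\in V(T)}\theta_{z_x}\prod_{xy\in E(T)}M_{z_xz_y},\qquad w_T:=\frac{n^v\gamma^{2v-2}}{|\mathrm{Aut}\,T|}.$$
For a pair $(\theta,\theta')$ write $[F_T]:=F_T(\theta)-F_T(\theta')$, $[H]:=H(\theta)-H(\theta')$ and $\mathcal D_v:=\max_{v(T)\le v}|[F_T]|$.

Lemma A.1 provides an integer $r=r(K)\ge5$ such that the trees on at most $r$ vertices control all others. Define
$$\rho_n(\theta,\theta')^2:=\sum_{2\le v(T)\le r}w_T[F_T]^2,\qquad \Psi_n(a):=\sup_{\theta,\theta'\in\Theta_K}[H]^2\,e^{-a\rho_n(\theta,\theta')^2/8}.$$
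By the same lemma, for small $\delta$,
$$\sum_{v(T)>r}v(T)\,4^{v(T)}w_T[F_T]^2\le C\delta\rho_n^2. \tag{1}$$
Summing over all trees would therefore change $\rho_n^2$ only by a factor $1+O(\delta)$.

For $\delta\le1$ and $2\le v\le r$ we have
$$\rho_n^2\ge cN_v\mathcal D_v^2,\qquad\text{and}\qquad \rho_n^2\le CN_v\mathcal D_r^2\ \text{ if }\mathcal D_{v-1}=0. \tag{2}$$
This gives three facts for $0<a\le2$, with constants that may depend on $a$.

- **(U)** Pairs with $|[H]|^3\le C\mathcal D_v$ contribute at most $C\min\{1,N_v^{-1/3}\}$ to $\Psi_n(a)$.
- **(L)** If for every small $s>0$ some pair has $\mathcal D_{v-1}=0$, $\mathcal D_r\le Cs^k$ and $|[H]|\ge cs$, then $\Psi_n(a)\ge c\min\{1,N_v^{-1/k}\}$.
- $\Psi_n(a)\ge c/n$ for every channel. This is (L) with $v=2$ and $k=1$.

### 2.3 Equitable points

For nonempty $S\subseteq[K]$ let $M_S$ be the principal submatrix. When they are defined, let
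$$c_S:=1/(\mathbf 1^\top M_S^{-1}\mathbf 1),\qquad f_S:=c_SM_S^{-1}\mathbf 1,$$
with $f_S$ extended by zeros. We call $f_S$ an *inner equitable point* if $|S|\ge2$ and $f_S$ is positive on $S$. One exists whenever $M_{ab}<\min\{M_{aa},M_{bb}\}$ for some $a\neq b$ and $M_{\{a,b\}}$ is invertible.

For $K=3$, a *double pair* is a pair $\theta\ne\theta'$ with $\mathcal D_4=0$. The class $\mathcal U$ of [1, Section 2.4] consists of the channels for which the four points $f_S$ with $|S|\ge2$ are inner and satisfy local nondegeneracy conditions, called (N), (U1) and (U2) there, and for which two global conditions hold:

- **(U3)** The map $F_{\le4}:=(F_T)_{v(T)\le4}$ has rank two at every other point of $\Theta_3$.
- **(U4)** The map $F_{\le5}$ is injective on $\Theta_3$.

## 3 Main results

**Theorem 1 (minimax risk).** *For every $\varepsilon\in(0,1)$ there are $\delta_0>0$, $n_0$ and $C$, depending only on $(K,q_0,\varepsilon)$, with the following property. For every channel, every $n\ge n_0$ and every $\delta\le\delta_0$, the estimator $\widehat H_n$ of Section 4 satisfies*
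$$C^{-1}\Psi_n(1+\varepsilon)\le R_n^*\le\sup_\theta\mathbb E_\theta\big(\widehat H_n-H(\theta)\big)^2\le C\,\Psi_n(1-\varepsilon).$$

The least-favorable pairs of [1], [2] and [3] satisfy (L) with $(v,k)=(4,3)$, $(K,K-1)$ and $(2K-1,2K-1)$, respectively. The upper bounds in those papers hold for all $\delta\le1$. Their global rates, including both parts of [1, Theorem 1], therefore hold with $\delta\le\delta_0$ in place of the polynomial window.

Let $v^*(M)$ be the least $v$ such that $\mathcal D_v=0$ implies $[H]=0$, and let $v^*=\infty$ if there is none. By Lemma A.1, a finite $v^*$ is at most $r$.

**Corollary 2 (consistency threshold).** *If $v^*<\infty$, then along any sequence $(q_n,\Delta_n)$ we have $R_n^*\to0$ if and only if $N_{v^*}\to\infty$. For $\Delta=n^{-\beta}$ this means*
$$\beta<\frac12+\frac1{2(v^*-1)} .$$
*If $v^*=\infty$, no estimator is consistent while $\delta\le\delta_0$.*

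*Proof.* Apply Theorem 1 with $\varepsilon=1/2$. If $v^*=\infty$, some pair has $\rho_n=0$ and $[H]\neq0$.

Let $v^*<\infty$. Some pair has $\mathcal D_{v^*-1}=0$ and $[H]\ne0$, so (2) gives $R^*_n\ge ce^{-CN_{v^*}}$ for $\delta\le\delta_0$. This proves necessity, because bounded $N_{v^*}$ forces $\delta\to0$.

Conversely, by compactness $[H]\to0$ uniformly as $\mathcal D_{v^*}\to0$. Hence (2) gives $\Psi_n(1/2)\to0$ when $N_{v^*}\to\infty$ and $\delta\le\delta_0$. A larger $\delta$ can be lowered to $\delta_0$ by replacing each verdict, with a suitable probability, by an independent $\mathrm{Bern}(q)$ variable. ∎

For $K=3$ define
$$\Gamma(M):=\inf_{\text{double pairs}}\ \frac18\left(\frac{[F_{P_5}]^2}2+\frac{[F_{S_{2,1,1}}]^2}2+\frac{[F_{K_{1,4}}]^2}{24}\right),$$
where $P_5$, $S_{2,1,1}$ and $K_{1,4}$ are the path, the spider and the star on five vertices. Put $\Gamma=\infty$ if there is no double pair.

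**Theorem 3 (three meanings).** *Let $K=3$.*

*(a) Almost every channel whose four equitable points are inner belongs to $\mathcal U$.*

*(b) For almost every channel with at least one inner equitable point, $\Gamma\in(0,\infty]$, and for every $\varepsilon\in(0,1)$ there are $\delta_0,n_0,C$ such that for $n\ge n_0$ and $\delta\le\delta_0$,*
$$C^{-1}\Big(\min\{1,N_4^{-1/3}\}+e^{-(1+\varepsilon)\Gamma N_5/\sigma^8}\Big)\le R^*_n\le C\Big(\min\{1,N_4^{-1/3}\}+e^{-(1-\varepsilon)\Gamma N_5/\sigma^8}\Big).$$
*The same holds for every $M\in\mathcal U$ all of whose double pairs have $[H]\ne0$.*

When $\Gamma<\infty$, the crossover between the two terms is therefore at $N_5\sim\sigma^8\log N_4/(3\Gamma)$. For the channel $M_0$ of [1], the five-vertex differences computed there give $\Gamma\approx4.1\times10^{-8}$.

**Theorem 4 (many meanings).**

*(a) Every channel has $v^*\ge\log_4K$. There is an absolute constant $C_0$ such that, for almost every $M$, the trees on at most $C_0\log K$ vertices determine $\theta$. Hence the threshold of almost every channel is $\frac12+\Theta(1/\log K)$.*

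*(b) For almost every $M$ with an inner equitable point, $n\ge n_0$ and $\delta\le\delta_0$,*
$$c\min\{1,N_3^{-1/3}\}\le R_n^*\le C\min\{1,N_r^{-1/3}\}.$$
*In particular $R_n^*\asymp n^{-1/3}$ for every $K$ and every fixed $\delta\in(0,\delta_0]$.*

For comparison, $v^*=K$ for $M=I$ [2], and $v^*=2K-1$ for almost every positive diagonal channel [3]. Generic pair-dependent errors thus reduce the required tree size from linear to logarithmic in $K$.

**Proposition 5 (end of the weak regime).** *If the entries $M_{ab}$, $a\le b$, are distinct, there are $\delta_1$ and $C$ such that $R_n^*\le Cn^{-1}\log^2n$ for all large $n$ and all $\delta\ge\delta_1$.*

For the channels of Theorem 4(b), the pairs used in its proof give $\Psi_n(2)\ge c\,n^{-1/3}$ at every fixed $\delta$. Theorem 1 therefore fails for large constant $\delta$.

## 4 The upper bound

### 4.1 Tree statistics

For an injective map $\varphi:V(T)\to[n]$ let $Y_\varphi:=\prod_{xy\in E(T)}Y_{\varphi(x)\varphi(y)}$. Let $\widehat F_T$ be the average of $\gamma^{1-v}Y_\varphi$ over the $(n)_v$ such maps. It is unbiased for $F_T(\theta)$. Put
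$$\xi:=\big(\sqrt{w_T}\,(\widehat F_T-F_T(\theta))\big)_{2\le v(T)\le r}.$$

**Lemma 6 (moderate deviations).** *For $\varepsilon\in(0,1)$, small $\delta$ and large $n$, uniformly in $\theta$ and $M$,*
$$P_\theta(|\xi|\ge x)\le Ce^{-(1-\varepsilon)x^2/2}\qquad(0\le x\le\log n).$$

*Proof.* Let $a$ be a unit vector. Then
$$\langle a,\xi\rangle=\sum_{T,\varphi}c_T(Y_\varphi-\mathbb EY_\varphi),\qquad c_T:=\frac{a_T\,n^{v/2}}{\sqrt{|\mathrm{Aut}\,T|}\,(n)_v}.$$
Call a tuple of embedded trees *connected* if their union is connected. Let $b_j$ be the sum, over connected $j$-tuples, of $|\mathbb E\prod_lc_{T_l}(Y_{\varphi_l}-\mathbb EY_{\varphi_l})|$. Families on disjoint sets of answers are independent, so $b_1=0$ and
$$|\mathbb E\langle a,\xi\rangle^k|\le\sum_{\text{partitions of }[k]}\ \prod_{\text{blocks }B}b_{|B|}. \tag{3}$$

Consider a connected $j$-tuple whose union has $u$ vertices and $e\ge u-1$ edges, of which $e_1$ are used exactly once. We have $|\mathbb E[Y_{ii'}\mid Z]|\le\gamma$ and $|Y_{ii'}|\le1/\sigma$. Expanding the centered product therefore bounds its expectation by $C^j\gamma^{e_1}$. Moreover
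$$\sum_lv(T_l)\ge j+2e-e_1\ge j+2u-2-e_1 .$$
There are at most $(Cj)^{Cj}$ overlap patterns, each with at most $n^u$ placements. One pattern contributes at most
$$C^jn^{u-\sum_l v(T_l)/2}\gamma^{e_1}\le C^jn^{1-j/2}(n\gamma^2)^{e_1/2}.$$
Hence $b_j\le n^{-j/7}$ for $3\le j\le\log^2n$ and large $n$.

For $j=2$, the patterns with $e_1\ge1$ contribute $O(\sqrt\delta)$. If $e_1=0$, the two maps embed the same tree and differ by an automorphism. Since $\mathbb E[Y_{ii'}^2\mid Z]=1+O(\gamma)$, these pairs contribute at most $\sum_Ta_T^2(1+C\gamma+C/n)$. So $b_2\le b:=1+C\sqrt\delta+C/n$.

For even $k\le\log^2n$, bound (3) by its exponential generating function at $t=\sqrt{k/b}$:
$$\mathbb E\langle a,\xi\rangle^k\le k!\,t^{-k}\exp\Big(\frac{bt^2}2+\sum_{j\ge3}\frac{(tn^{-1/7})^j}{j!}\Big)\le C\sqrt k\,(bk/e)^{k/2}.$$
Markov's inequality, with $k$ the largest even integer not exceeding $x^2/b$, gives
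$$P_\theta(|\langle a,\xi\rangle|\ge x)\le C(1+x)e^{-x^2/(2b)}.$$
A union bound over a sufficiently fine finite net of unit vectors finishes the proof. ∎

### 4.2 The estimator

Let $\widehat\theta$ minimize $\sum_{2\le v(T)\le r}w_T(F_T(\vartheta)-\widehat F_T)^2$ over $\vartheta\in\Theta_K$, and set $\widehat H_n:=H(\widehat\theta)$.

*Proof of the upper bound in Theorem 1.* Minimality gives $\rho_n(\widehat\theta,\theta)\le2|\xi|$. By the definition of $\Psi_n$,
$$(\widehat H_n-H(\theta))^2\le\Psi_n(1-\varepsilon)\,e^{(1-\varepsilon)|\xi|^2/2}.$$
By Lemma 6 with $\varepsilon/2$, the exponential has bounded expectation on $\{|\xi|\le\log n\}$. The complement has probability at most $C/n\le C\Psi_n(1-\varepsilon)$, and the loss never exceeds $\log^2K$. ∎

## 5 The lower bound

### 5.1 The information inequality

**Proposition 7 (affinity).** *For every $\varepsilon>0$ there are $\delta_0>0$ and $C$ such that for $\delta\le\delta_0$, every $n$, every channel and all $\theta,\theta'\in\Theta_K$,*
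$$-\log\sum_A\sqrt{P_\theta(A)P_{\theta'}(A)}\le\frac{1+\varepsilon}8\,\rho_n(\theta,\theta')^2+C\delta^2 .$$

*Proof.* Fix $\alpha\in(1,2]$, to be chosen at the end. Constants may depend on $\alpha$, and $\delta$ is small in terms of $\alpha$. A prime means that $\theta$ is replaced by $\theta'$.

Let $Q$ be the law of independent $\mathrm{Bern}(q)$ verdicts, under which the $Y_{ij}$ are centered with variance one. The verdicts inside a set $V$ of answers have density
$$\mathcal L_V:=\sum_{z\in[K]^V}\prod_{i\in V}\theta_{z_i}\prod_{\{i,j\}\subseteq V}(1+\gamma M_{z_iz_j}Y_{ij})$$
with respect to $Q$. Every edge factor lies in $[1/2,3/2]$. Let $\langle\cdot\rangle_V$ be the posterior expectation over $z$ given these verdicts. For $|V|=m$ put
$$B_m:=\mathbb E_Q\sqrt{\mathcal L_V\mathcal L'_V},\qquad \mathrm dR_V:=B_m^{-1}\sqrt{\mathcal L_V\mathcal L'_V}\,\mathrm dQ .$$
The law $R_V$ is exchangeable and $B_0=1$. We must bound $-\log B_n$.

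*Patterns.* A *pattern* $\pi$ is a rooted plane tree in which some of the non-root leaves are declared open. Attach its $s$ open leaves to distinct answers forming a set $S\subseteq V$. Let $f_\pi(z_S)$ be the product of the entries of $M$ along the edges, averaged over independent labels from $\theta$ at all vertices that are not open. Then $|f_\pi|\le1$. Define
$$D_m(\pi):=\mathbb E_{R_V}\big(\langle f_\pi\rangle_V-\langle f'_\pi\rangle'_V\big)^2\le4 .$$
By exchangeability this depends only on $m$ and $\pi$. If $s=0$, then $D_m(\pi)=[F_\pi]^2$.

Let $\star_l$ be a root with $l$ open leaves, and put
$$\mathcal E_m:=\sum_{l\ge1}\binom ml(\alpha\gamma^2)^lD_m(\star_l)\le C\delta\qquad(m<n).$$

*Step 1: adding one answer.* Let $V=W\cup\{i\}$ with $i\notin W$. Fix the verdicts inside $W$, and let $\mathbb E_i$ and $\|\cdot\|_p$ refer to the verdicts of $i$ under $Q$. For a function $f$ of $z_V$ and $J\subseteq W$ put
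$$f_J:=\sum_b\theta_b\,f|_{z_i=b}\prod_{j\in J}M_{bz_j}.$$
Expanding the edge factors at $i$ gives
$$\langle f\rangle_V=\frac NG,\qquad N=\sum_{J\subseteq W}\gamma^{|J|}\langle f_J\rangle_W\prod_{j\in J}Y_{ij}, \tag{4}$$
where $G=\mathcal L_V/\mathcal L_W$ is the same sum for $f=1$.

The function $G$ is an average of products $\prod_{j\in W}(1+\gamma a_jY_{ij})$ with $|a_j|\le1$. Jensen's inequality therefore gives $\mathbb E_iG^t\le(1+C_t\gamma^2)^n\le e^{C_t\delta}$ for every real $t$. The same holds for $G'$.

Choose $p>2$ with $(p-1)q_0^{2/p-1}\le\alpha$. The hypercontractive inequality for biased bits [21, Chapter 10] states that $u=\sum_J\hat u(J)\prod_{j\in J}Y_{ij}$ satisfies
$$\|u\|_p^2\le\sum_J\alpha^{|J|}\hat u(J)^2 .$$
With Hölder's inequality we obtain
$$\mathbb E_i[\omega u^2]\le e^{C\delta}\sum_J\alpha^{|J|}\hat u(J)^2\qquad\text{for }\omega\in\big\{(GG')^{-1/2},\ G'^{1/2}G^{-3/2}\big\}. \tag{5}$$

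Apply this to $u=G-G'$. Its constant coefficient vanishes, and the $R_W$-expectation of the sum in (5) is $\mathcal E_{|W|}$. For $|W|=m$,
$$1-\frac{B_{m+1}}{B_m}=\frac12\mathbb E_{R_W}\mathbb E_i(\sqrt G-\sqrt{G'})^2\le\frac18\mathbb E_{R_W}\mathbb E_i\frac{(G-G')^2}{\sqrt{GG'}}\le\frac{e^{C\delta}}8\mathcal E_m .$$
Since $\mathcal E_m\le C\delta$, it follows that
$$\log\frac{B_m}{B_{m+1}}\le\frac{e^{C\delta}}8\,\mathcal E_m\le C\delta. \tag{6}$$

*Step 2: the recursion.* Let $\pi$ have $s\ge1$ open leaves and let $|V|=m<n$. Let $i$ be the answer attached to the first open leaf, and let $W=V\setminus\{i\}$. Write $\pi_l$ for the pattern obtained by closing that leaf and giving it $l$ open children.

Use (4) with $f=f_\pi$. Because $|N'/G'|\le1$,
$$\Big|\frac NG-\frac{N'}{G'}\Big|\le\frac{|N-N'|+|G-G'|}G .$$
By the definition of $R_V$,
$$D_m(\pi)\le\frac{B_{m-1}}{B_m}\,\mathbb E_{R_W}\mathbb E_i\Big[G'^{1/2}G^{-3/2}\big(|N-N'|+|G-G'|\big)^2\Big].$$
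Now use $(x+y)^2\le\sqrt\alpha\,x^2+Cy^2$, then (5) and (6), with $\delta$ so small that the factors $e^{C\delta}$ multiply to at most $\sqrt\alpha$.

If $J$ is disjoint from $S$, then $(f_\pi)_J=f_{\pi_{|J|}}$. The sets $J$ that meet $S$ contribute at most $Cs\gamma^2$ in total, because $|(f_\pi)_J|\le1$. Hence
$$D_m(\pi)\le\alpha\sum_{l=0}^{m-s}\frac{(\alpha m\gamma^2)^l}{l!}D_{m-1}(\pi_l)+C_1(\mathcal E_{m-1}+s\gamma^2). \tag{7}$$

*Step 3: solving the recursion.* A *completion* of $\pi$ replaces each open leaf by a finite rooted plane tree. Give it the weight
$$\prod_y\frac{\alpha\,(\alpha m\gamma^2)^{l_y}}{l_y!},$$
where $y$ runs over the vertices of the inserted trees and $l_y$ is the number of children of $y$. Let $U_m(\pi)$ be the weighted sum of $[F_T]^2$ over all completions, where $T$ is the completed tree. Then $U_m(\pi)$ is nondecreasing in $m$ and equals $[F_\pi]^2$ when $s=0$. For $s\ge1$,
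$$U_m(\pi)=\alpha\sum_{l\ge0}\frac{(\alpha m\gamma^2)^l}{l!}U_m(\pi_l).$$

Put $\mathcal E_*:=\gamma^2+\max_{m<n}\mathcal E_m$. We claim that
$$D_m(\pi)\le U_m(\pi)+C_14^s\mathcal E_*\qquad(s\le m<n). \tag{8}$$
This is clear for $s=0$. For $s\geq1$ we use induction on $m$. The pattern $\pi_l$ has $s-1+l$ open leaves, so by (7) the error term is at most
$$C_1\mathcal E_*\big(4^{s-1}\alpha e^{4\alpha n\gamma^2}+s\big).$$
For small $\delta$ we have $\alpha e^{4\alpha n\gamma^2}\le3$, and $s\le4^{s-1}$. This proves (8).

*Step 4: summing over the answers.* A rooted tree has $\prod_yl_y!$ plane embeddings, divided by its number of root-preserving automorphisms. Summing over the inequivalent roots, the plane rooted trees isomorphic to $T$ satisfy
$$\sum\prod_y\frac1{l_y!}=\frac{v(T)}{|\mathrm{Aut}\,T|}.$$
Inserting (8) into the definition of $\mathcal E_m$ gives
$$\mathcal E_m\le\sum_{v(T)\ge2}\frac{v\,\alpha^{2v-2}(m\gamma^2)^{v-1}}{|\mathrm{Aut}\,T|}[F_T]^2+C\delta\,\mathcal E_* . \tag{9}$$
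Take the maximum over $m$, absorb the last term and use (1). This gives $n\mathcal E_*\le C(\rho_n^2+\delta)$.

Now sum (9) over $m<n$, using $\sum_{m<n}vm^{v-1}\le n^v$ and (1) once more:
$$\sum_{m<n}\mathcal E_m\le(\alpha^{2r}+C\delta)\rho_n^2+C\delta^2 .$$
By (6), $-\log B_n\le\frac18e^{C\delta}\sum_{m<n}\mathcal E_m$. Choose $\alpha$ close to one and then $\delta_0$ small. ∎

### 5.2 From affinity to risk

The usual bound $\sum\min\{P,P'\}\ge B_n^2/2$ loses a factor two in the exponent. Lemma 6 recovers it.

**Lemma 8 (testing).** *For $\varepsilon\in(0,1)$, small $\delta$, large $n$ and $\rho:=\rho_n(\theta,\theta')\le\log n$,*
$$\sum_A\min\{P_\theta(A),P_{\theta'}(A)\}\ge ce^{-(1+\varepsilon)\rho^2/8}.$$

*Proof.* Write $P=P_\theta$, $P'=P_{\theta'}$ and $\eta=\varepsilon/5$. Apply Lemma 6 and Proposition 7 with accuracy $\eta^2$, so that
$$B_n\ge ce^{-(1+\eta^2)\rho^2/8}.$$
For bounded $\rho$ the usual bound suffices, so assume that $\rho$ exceeds a large constant.

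Let $\Sigma$ be the projection of $(\sqrt{w_T}(\widehat F_T-F_T(\theta)))_T$ on the direction of $(\sqrt{w_T}(F_T(\theta')-F_T(\theta)))_T$. Lemma 6 bounds the tails of $\Sigma$ under $P$ and those of $\Sigma-\rho$ under $P'$.

Partition the observations according to whether $\Sigma$ is negative, is at least $\rho$, or lies in one of $\lceil\rho\rceil$ subintervals of $[0,\rho)$ of length at most one. On each cell $E$, Hölder's inequality gives $\sum_EP^{1-t}P'^{\,t}\le P(E)^{1-t}P'(E)^t$. Since $(1-t)x^2+t(\rho-x)^2\ge t(1-t)\rho^2$, we get
$$\sum_AP^{1-t}P'^{\,t}\le C\exp\Big(-(1-\eta^2)\frac{t(1-t)}2\rho^2+C\rho\Big)\qquad(0<t<1).$$

Let $\Lambda:=\log(P'/P)$. Taking $t=\frac12\pm\eta$,
$$\sum_{|\Lambda|>\eta\rho^2}\sqrt{PP'}\le C\exp\Big(-\frac{1-\eta^2}8\rho^2-\frac{\eta^2}2\rho^2+C\rho\Big)\le CB_ne^{-\eta^2\rho^2/4+C\rho}\le\frac{B_n}2 .$$
On the remaining set, $\min\{P,P'\}\ge e^{-\eta\rho^2/2}\sqrt{PP'}$. The sum is therefore at least $ce^{-(1+\eta^2+4\eta)\rho^2/8}$. ∎

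*Proof of the lower bound in Theorem 1.* For any estimator, the average of the risks at $\theta$ and $\theta'$ is at least $\frac14[H]^2\sum_A\min\{P_\theta,P_{\theta'}\}$. Lemma 8 handles the pairs with $\rho_n\le\log n$. The other pairs contribute $o(1/n)$ to $\Psi_n(1+\varepsilon)\ge c/n$, so for large $n$ they do not affect the supremum. ∎

## 6 Three meanings and the size of the class

Call $M$ *generic* if its entries $M_{ab}$, $a\le b$, are algebraically independent over $\mathbb Q$. Almost every channel is generic. We use two results of [1].

First, [1, Lemmas B.1–B.3] show that $F_{\le4}$ is injective and satisfies $|[H]|^3\le C\mathcal D_4$ on a neighborhood in $\Theta_3$ of each of the following points:

- a point at which $F_{\le4}$ has rank two;
- an inner $f_{\{1,2,3\}}$ at which (N) and (U1) hold;
- an inner $f_S$ with $|S|=2$ at which (U2) holds.

Second, [1, Appendix G] reduces these local conditions to the nonvanishing of finitely many quantities. Each is a rational function of $M$ over $\mathbb Q$, apart from two conjugate determinants whose product is such a function. All are computed there exactly for one matrix $M_0$ and are nonzero. Hence a generic channel satisfies the local conditions at each of its inner equitable points.

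*Proof of Theorem 3.* Lemmas C.1 and C.2 give (U3) and (U4) for generic channels. This proves (a).

*Upper bound in (b).* By compactness there is $h_0>0$ such that pairs at distance less than $h_0$ are not double pairs and satisfy $|[H]|^3\le C\mathcal D_4$. The double pairs thus form a compact set, and $\Gamma>0$ by (U4).

By compactness again, there is $\eta>0$ such that every pair at distance at least $h_0$ has $\mathcal D_4\ge\eta$ or, when $\Gamma<\infty$, satisfies
$$\rho_n^2/8\ge(1-\varepsilon/2)\,\Gamma N_5/\sigma^8 .$$
Pairs with $\mathcal D_4\ge\eta$ also satisfy $|[H]|^3\le C\mathcal D_4$. Now apply (U) and Theorem 1 with accuracy $\varepsilon/2$.

*The exponential lower bound.* Let $\Gamma<\infty$. By Lemma C.3, or by hypothesis, some double pair with $[H]\ne0$ comes within a factor $1+\varepsilon/4$ of the infimum. For this pair,
$$\rho_n^2/8\le(1+\varepsilon/4)\,\Gamma N_5/\sigma^8+C\delta N_5 .$$
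Apply Theorem 1 with accuracy $\varepsilon/4$ and take $\delta_0$ small.

*The cube-root lower bound.* If $f_{\{1,2,3\}}$ is inner, the pairs of [1, Lemma 12] satisfy (L) with $(v,k)=(4,3)$.

Otherwise some $f_S$ with $|S|=2$ is inner. Let $t$ be a coordinate along its face, centered at $f_S$, and let $y\ge0$ be the mass of the third meaning. Every tree function is stationary along the face [1, Lemma A.4], so
$$F_T=F_T(f_S)+a_Ty+b_Tt^2+(\text{monomials }t^iy^j\text{ with }i+2j\ge3).$$
Condition (U2) includes that $(a_T,b_T)$ for the edge and for the three-vertex path are linearly independent.

Compare $(t,y)=(s,s^2)$ with $(-s\tau,s^2\upsilon)$. After division by $s^2$, the equations $[F_T]=0$ for these two trees read
$$a_T(1-\upsilon)+b_T(1-\tau^2)+O(s)=0 .$$
The implicit function theorem solves them with $\tau,\upsilon=1+O(s)$. Then $\mathcal D_3=0$ and $\mathcal D_r=O(s^3)$. Also $|[H]|\asymp s$, because $f_S$ is not uniform on $S$. So (L) applies. ∎

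## 7 Related work

**Semantic entropy and its minimax theory.** The model, the inversion of tree statistics, the equitable points and the double pairs come from [1, 2, 3]. Averaging over all trees, and a sharp local constant for $M=I$, appear in [2]. That paper also reports a lower bound on the whole weak window for $M=I$ and three meanings. A model with unknown answer-level propensities is treated on polynomial windows in [4]. Lemma 6 sharpens [1, Lemma 8] to the Gaussian constant.

**Cavity arguments and planted models.** Revealing one vertex at a time is a standard way to bound divergences between random graphs [8]. Liu, Mohanty, Schramm and Yang [17] combine it with a cavity analysis of the posterior. Du, Mao, Sun, Wu and Xu [11] close a cavity recurrence to obtain sharp detection thresholds for geometric graphs. Those works compare a planted law with an Erdős–Rényi law. Here both laws are planted, and the recursion tracks the difference of two posteriors. Earlier bounds for testing between planted models include the low-degree results of [22, 23].

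**Moments and moduli.** Describing minimax rates by a modulus of continuity goes back to Donoho and Liu [10]. For independent Gaussian observations at low signal strength, divergences are controlled by moment differences [6], and Proposition 7 is an analogue for graphs. The moment comparison in Appendix D is in the style of Wu and Yang [24].

**Tree densities and identification.** Tree densities determine a graphon up to fractional isomorphism [13]. The identification step in Appendix B is a flat-extension argument in the sense of Curto and Fialkow [9]. Lemma B.2 is modeled on dimension expanders [18] and on the fact that words of logarithmic length in generic matrices span the matrix algebra [14]. Our operators depend on $\theta$, and the conclusion must hold for all $\theta$ at once, so we give a separate proof.

## 8 Conclusion

For a known judge with $n\Delta^2$ below a constant, tree functions determine the minimax risk of semantic entropy. This holds for every number of meanings and every channel, and weighted least squares on tree statistics attains the upper bound.

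**Limitations.** The range $\delta_0<\delta<\delta_1$ is not resolved, and neither constant is evaluated. Theorem 1 leaves a factor $1\pm\varepsilon$ in the exponent. For $K\ge4$ and $\delta\to0$ we do not evaluate $\Psi_n$ in closed form for a general channel, nor do we for $K=3$ without an inner equitable point. The integer $r(K)$ is computed by no explicit formula here, and our $C_0$ is very large. Theorem 3 relies on the exact computation in [1] for one matrix; the other numbered results use no computer calculation.

**Outlook.** It remains to locate the value of $\delta$ at which the rate $n^{-1/3}$ ends, and to find the constant in $v^*\asymp\log K$.

## Appendix A Finitely many trees suffice

**Lemma A.1.** *There are $r\ge5$ and $C$, depending only on $K$, such that $|[F_T]|\le C^{v(T)}\mathcal D_r$ for every tree $T$, every channel and all $\theta,\theta'\in\Theta_K$. Moreover (1) holds for small $\delta$.*

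*Proof.* View $[F_T]$ as a polynomial in the variables $x=(\theta,\theta',M)$. Its degree is $2v-1$, and the absolute values of its coefficients sum to at most $2K^v$.

Let $g_1,\dots,g_m$ be a monic Gröbner basis of the ideal generated by all the $[F_T]$ [16]. For some $r\ge5$, each $g_i$ lies in the ideal generated by the trees on at most $r$ vertices. Hence $|g_i|\le C\mathcal D_r$ on the parameter set.

Choose positive integer weights $\omega$ on the variables for which the leading monomial of each $g_i$ is strictly heavier than its other monomials [20, Chapter 1]. Put
$$\Big\|\sum_\nu a_\nu x^\nu\Big\|:=\sum_\nu|a_\nu|\,\tau^{\omega\cdot\nu}.$$
Take $\tau\ge1$ so large that the other terms of each $g_i$ have at most half the norm of its leading monomial.

A division step $f\mapsto f-ax^\nu g_i$ that cancels the leading term of $f$ then lowers $\|f\|$ by at least $|a|/2$. So every $f$ in the ideal is a sum of terms $ax^\nu g_i$ with $\sum|a|\le2\|f\|$. All variables are bounded by one, and $\|[F_T]\|\le C^v$. This proves the first claim.

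By Cayley's formula, $\sum_{v(T)=v}1/|\mathrm{Aut}\,T|=v^{v-2}/v!\le e^v$. The left side of (1) is therefore at most
$$\mathcal D_r^2\sum_{v>r}C^vN_v\le C\delta N_r\mathcal D_r^2 ,$$
and (2) finishes the proof. ∎

## Appendix B Generic channels

Let $\theta$ have support $S$. Write $\mathcal M:=M\,\mathrm{diag}(\theta)$ and $d:=M\theta=\mathcal M\mathbf 1$. Products of vectors are entrywise.

The *rooted tree functions* are the vectors obtained from $\mathbf 1$ by products and applications of $\mathcal M$. Each corresponds to a rooted tree $T$, and its $\theta$-average is $F_T(\theta)$. The gradient of $F_T$ is the sum of the rooted functions over all choices of the root.

Call $\theta$ *equitable* if $d$ is constant on $S$. Call a partition of $S$ *equitable* if $M(\theta\mathbf 1_D)$ is constant on $D'$ for all classes $D$ and $D'$.

**Lemma B.1.** *Let $M$ be generic.*

*(i) The equitable distributions are the points $f_S$ that lie in $\Theta_K$. The numbers $c_S$ are distinct. The numbers $(Mf_S)_b$, $b\notin S$, are distinct from each other and from $c_S$. If $|S|\ge2$, the entries of $f_S$ on $S$ are nonzero and not all equal.*

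*(ii) An equitable partition either has one class or consists of singletons.*

*(iii) If $\theta$ is not equitable, the only subalgebra of $\mathbb R^S$ that contains $\mathbf 1$ and is invariant under $\mathcal M$ is $\mathbb R^S$.*

*Proof.* (i) The first claim holds because every $M_S$ is invertible. The others assert that certain rational functions of $M$ are nonzero. For $c_S$ and $f_S$, test this on diagonal matrices. For $(Mf_S)_b$, note that it is a nonzero linear form in entries of row $b$ that do not occur in $M_S$.

(ii) If $D\neq D'$ are classes, then $\theta\mathbf 1_D$ is proportional to $f_D$. So $Mf_D$ is constant on $D'$, and $|D'|=1$ by (i).

(iii) Such a subalgebra consists of the functions that are constant on the classes of an equitable partition. Apply (ii). ∎

### B.1 Logarithmic trees

Let $V_j\subseteq\mathbb R^S$ be the span of the rooted tree functions with at most $j$ edges, restricted to $S$.

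**Lemma B.2.** *For generic $M$ and every $\theta$ that is not equitable, $V_j=\mathbb R^S$ for some $j\le C\log K$, where $C$ is absolute.*

*Proof.* Let $k=|S|$. We work in $L^2(\theta)$, where $\mathcal M$ is self-adjoint. By Lemma B.1(iii),
$$V_j\ne\mathbb R^S\quad\Longrightarrow\quad V_{2j}\ne V_j\qquad(j\ge1). \tag{10}$$
This settles bounded $k$. Put $L=32$ and $m=2L^2$, and assume $k\ge m^2$.

*A counting principle.* Let $\mathbb F_0\subset\mathbb R$ be a field containing the entries of $\theta$. Let $y_1,\dots,y_p$ be linearly independent, with the entries of $y_i$ in $\mathbb F_{i-1}$, where $\mathbb F_i:=\mathbb F_{i-1}(\mathcal My_i)$. Let $\tau_i$ be the transcendence degree of $\mathbb F_i$ over $\mathbb F_{i-1}$.

The relations $\langle\mathcal My_i,y_l\rangle=\langle y_i,\mathcal My_l\rangle$ for $l<i$ show that the *defect* $k-i+1-\tau_i$ is nonnegative. The matrix $M_S$ is determined over $\mathbb F_p$ by $\binom{k-p+1}2$ of its entries, while its transcendence degree is $\binom{k+1}2$. Hence
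$$\sum_{i\le p}(k-i+1-\tau_i)\le\operatorname{trdeg}\mathbb F_0. \tag{11}$$

*Step 1: a function with small level sets.* Start from $y_1=\mathbf 1$. By Lemma B.1(iii) we can choose independent $y_1,\dots,y_m$, each new one being a product of two earlier ones or the image of an earlier one under $\mathcal M$. Then $y_i\in V_{2^i}$.

Suppose that $\mathcal My_1,\dots,\mathcal My_m$ are all constant on a set of size $\mu$. Then $\tau_i\le k-\mu+1$, and (11) with $\mathbb F_0=\mathbb Q(\theta)$ gives $m(\mu-m)\le k$. So $\mu\le k/L^2$.

A suitable linear combination $g$ of these vectors therefore has all its level sets of size at most $k/L^2$. With $j_0:=2^m+1$ we have $g\in V_{j_0}$ and $\dim V_{j_0}\ge L$.

*Step 2: expansion.* Let $\mathcal W$ be the set of words of length at most $\ell_0:=L+2\lceil\log_2k\rceil$ in $\mathcal M$ and multiplication by $g$. We claim that
$$\dim\operatorname{span}(\mathcal WE)>k/2\qquad\text{for every subspace }E\text{ with }\dim E\ge L .$$

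If some $y\in E$ has support meeting $L$ level sets of $g$, start a list with the independent vectors $y,gy,\dots,g^{L-1}y$. Otherwise all of $E$ is supported on at most $k/L$ coordinates, and we start with any $L$ independent vectors of $E$. In both cases $\theta$, $g$ and the starting vectors generate a field $\mathbb F_0$ of transcendence degree at most $3k$.

At step $i$, let the list be $y_1,\dots,y_\ell$ with $\ell\le k/2$, and put $x=\mathcal My_i$. If $x$ and $gx$ are independent modulo the span of the list, append both. Otherwise call the step a failure.

In a failure, $x$ or some $(g-\lambda)x$ lies in that span. So $x$ is determined by $\ell$ coefficients, the number $\lambda$, and its entries on one level set. Thus $\tau_i\le\ell+1+k/L^2$.

If at most 15 failures precede step $i$, then $\ell\ge32+2(i-16)=2i$. So $y_i$ exists and $i\le k/4$. A failure at this step has defect at least $k/4-k/L^2>k/5$. By (11) and induction, fewer than 15 failures ever occur, and the list grows beyond $k/2$.

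Vectors appended at step $i$ have index greater than $2i$. Each vector is therefore at most $\log_2k$ steps from a starting vector. This proves the claim.

*Step 3: duality.* Let $J:=(2\ell_0+1)j_0$. The operators are self-adjoint, and each maps $V_j$ into $V_{j+j_0}$. Hence $\mathcal WV_J^\perp$ is orthogonal to $\mathcal WV_{j_0}$. They cannot both span more than $k/2$ dimensions, so Step 2 gives $\dim V_J^\perp<L$. By (10), $V_{2^LJ}=\mathbb R^S$. ∎

*Proof of Theorem 4(a).* Let $M$ be generic and let $j\ge1$ be the bound of Lemma B.2. Suppose that $\mathcal D_{4j+3}(\theta,\theta')=0$.

The edge and the three-vertex path give the mean and variance of $d$. So if $\theta$ is equitable, then $\theta'$ is equitable with the same constant $c_S$, and $\theta'=\theta$.

Otherwise choose combinations $p_b$, $b\in S$, of rooted trees with at most $j$ edges that equal the indicators of the points $b$ in $L^2(\theta)$. They satisfy
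$$p_ap_b=\mathbf 1\{a=b\}\,p_b,\qquad\sum_bp_b=\mathbf 1,\qquad\mathcal Mp_b=\sum_aM_{ab}\theta_b\,p_a .$$
The squared norm of the difference between the two sides of each relation is a combination of tree functions on at most $4j+3$ vertices. So the relations hold, with the same coefficients, for the same combinations evaluated at $\theta'$.

There the $p_b$ are the indicators of an equitable partition with $|S|\ge2$ classes of masses $\theta_b$. By Lemma B.1(ii) the classes are singletons $\{b'\}$. The last relation gives $M_{b'b'}=M_{bb}$, so $b'=b$ and $\theta'=\theta$.

For the lower bound let $M$ be arbitrary and $4^v<K$. There are at most $4^v-1<K-1$ trees with between $2$ and $v$ vertices. So some nonzero polynomial vector field $h(\theta)$ tangent to the simplex annihilates all their gradients. If these tree functions determined $H$, then $H$ would be constant along the flow of $h$, and $\sum_bh_b(\theta)\log\theta_b=0$ on the open simplex.

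Near the relative interior of the face $\theta_b=0$, this identity makes $h_b\log\theta_b$ analytic, which forces $h_b\equiv0$. This holds for every $b$, a contradiction. ∎

### B.2 The cubic entropy modulus

**Lemma B.3.** *For almost every $M$ there is $C$ such that $|[H]|^3\le C\mathcal D_r$ on $\Theta_K\times\Theta_K$.*

*Proof.* By Theorem 4(a) and Lemma A.1, $\mathcal D_r$ vanishes only on the diagonal. By compactness it suffices to treat pairs near a fixed point $\theta^0$, whose support we call $S$. Write $h:=|\theta-\theta'|$.

*Separating the meanings.* Suppose that $\theta^0$ is not equitable, and fix $b\in S$. By Lemma B.1(iii), some combination $p$ of rooted tree functions equals the indicator of $b$ on $S$. Then $g:=\mathcal Mp$ equals $\theta^0_bM_{\cdot b}$ at $\theta^0$, and so has $K$ distinct entries.

If $\theta^0=f_S$, take $g:=d$. By Lemma B.1(i), its level sets at $\theta^0$ are $S$ and singletons.

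In both cases let $D$ be a level set of $g(\theta^0)$. Choose a polynomial $p_D$ of degree less than $4K$ with
$$p_D\equiv1\ \bmod\prod_{b\in D}(x-g_b(\theta))^4,\qquad p_D\equiv0\ \bmod\prod_{b\notin D}(x-g_b(\theta))^4 .$$
Its coefficients are bounded for $\theta$ near $\theta^0$, because the two moduli are coprime at $\theta^0$. We have $p_D(g(\theta))=\mathbf 1_D$ and $p_D(g(\theta'))=\mathbf 1_D+O(h^4)$.

For each fixed tree $T$, the map $\vartheta\mapsto F_T(\vartheta\,p_D(g(\vartheta)))$ is a combination of finitely many tree functions with bounded coefficients. Lemma A.1 gives
$$F_T(\theta\mathbf 1_D)-F_T(\theta'\mathbf 1_D)=O(\mathcal D_r+h^4). \tag{12}$$
For the one-vertex tree this controls the mass of $D$. If all level sets are singletons, we get $h\le C\mathcal D_r$. The claim follows because $H$ is Hölder continuous with exponent $1/3$.

*An inner equitable point.* It remains to treat $\theta^0=f_S$ with $|S|\ge2$. Let $\nu$ and $\nu'$ be the normalized restrictions of $\theta$ and $\theta'$ to $S$. By (12), their tree functions differ by $O(\mathcal D_r+h^4)$.

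Work on $S$. Put $u:=\sqrt{f_S}$ and $M^\circ:=M_S-c_S\mathbf 1\mathbf 1^\top$. The tree functions of $M^\circ$ are polynomials in those of $M_S$. Let $(\lambda_i,\phi_i)$ be orthonormal eigenpairs of $\mathrm{diag}(u)M^\circ\mathrm{diag}(u)$ on $u^\perp$, and write $\nu=f_S+u\sum_ix_i\phi_i$. For $j\ge1$,
$$(M^\circ\mathrm{diag}(\nu))^j\mathbf 1=\sum_i\lambda_i^jx_i\,\phi_i/u+O(|x|^2).$$
Assume that the $\lambda_i$ are distinct and nonzero, and that all the numbers $t_{ij}:=\sum_b\phi_{ib}^2\phi_{jb}/u_b$ are nonzero. Inverting a Vandermonde matrix gives combinations $\psi_i=x_i\phi_i/u+O(|x|^2)$ of rooted tree functions. Then
$$\sum_it_{ij}^{-1}\sum_b\nu_b\,\psi_{ib}^2\psi_{jb}=|x|^2x_j+O(|x|^4)$$
is a combination of tree functions of $M^\circ$.

The remainder is a polynomial, so it has Lipschitz constant $O(s^3)$ on the ball of radius $s$. Also
$$\big\langle|x|^2x-|x'|^2x',\,x-x'\big\rangle\ge\tfrac12\big(|x|^2+|x'|^2\big)|x-x'|^2 .$$
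Hence $|\nu-\nu'|^3\le C(\mathcal D_r+h^4)$. Together with the bounds on the masses this gives $h^3\le C\mathcal D_r$.

The entropy is Lipschitz in the coordinates in $S$. The other coordinates differ by $O(\mathcal D_r)$, and the entropy is $1/3$-Hölder in them. The claim follows.

*The assumption holds almost everywhere.* The matrices $M_S$ with inner $f_S$ are the image of the parameters $(u,c_S,(\lambda_i),(\phi_i))$ under a smooth map between manifolds of equal dimension. So it suffices to show that the bad parameters form a null set.

For nonconstant $u$, the cubic form $\mathsf t(y)=\sum_by_b^3/u_b$ is not identically zero on $u^\perp$; test it on vectors with two nonzero entries. Thus $t_{ii}=\mathsf t(\phi_i)$ is not identically zero as a function of the frame. If $t_{ij}$ with $i\ne j$ vanished for every frame, the odd function $\mathsf t$ would be constant on the unit sphere of $u^\perp$, and hence zero. By analyticity, the frames with some $t_{ij}=0$ form a null set. ∎

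*Proof of Theorem 4(b).* The upper bound follows from Lemma B.3, (U) and Theorem 1.

At an inner $f_S$ every rooted tree function is constant on $S$. So every $F_T$ is stationary along the face. Since $f_S$ is not uniform on $S$, some direction $h$ in the face has $\langle\nabla H(f_S),h\rangle\ne0$. The pair $f_S\pm sh$ has $|[H]|\asymp s$ and $\mathcal D_r=O(s^3)$. It also has $\mathcal D_2=0$, because the edge function is quadratic. Apply (L) with $(v,k)=(3,3)$. ∎

## Appendix C Genericity for three meanings

Here $K=3$, and $\mathsf e_b$ are the coordinate vectors. A generic $M$ has transcendence degree six. The star with $j$ leaves has tree function $\sum_b\theta_bd_b^j$. More generally, $(\theta d^i)^\top M(\theta d^j)$ is the function of a tree on $i+j+2$ vertices.

**Lemma C.1 (rank).** *For generic $M$, the map $F_{\le4}$ has rank two at every point of $\Theta_3$ that is not an inner equitable point.*

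*Proof.* Suppose that $h\neq0$ has sum zero and is killed by the differential at such a point $\theta$. Put $y:=Mh$. The stars give
$$\sum_b\big(h_bp(d_b)+\theta_by_bp'(d_b)\big)=0\qquad\text{for all polynomials }p\text{ with }\deg p\le3. \tag{13}$$
Since $\theta^\top y=h^\top d$, the choice $p(x)=x$ shows that $h^\top d=0$.

If $d$ is constant, then $\theta=f_{\{1,2,3\}}$, which is excluded. If $d_1=d_2\ne d_3$, Hermite interpolation in (13) gives $h_3=0$ and $\theta_3y_3=0$. As $y_3=h_1(M_{13}-M_{23})\ne0$, we get $\theta_3=0$. Then $\theta=f_{\{1,2\}}$, which is also excluded.

So the $d_b$ are distinct, and after scaling $h_b=1/\prod_{a\ne b}(d_b-d_a)$. Let $\bar d:=(d_1+d_2+d_3)/3$. The second divided difference of a cubic satisfies $\sum_bh_bp(d_b)=p''(\bar d)/2$. Hence the unique solution of (13) is
$$\theta_by_b=-\tfrac12h_b(d_b-\bar d).$$

At most one coordinate of $\theta$ can vanish. If $\theta_3=0$, then $d_3=\bar d$, and $(\theta,d)$ has transcendence degree at most three. It determines $h$, $y_1$ and $y_2$. The matrix $M$ is determined by $M\theta$, $Mh$ and one more number. So its transcendence degree is at most five, a contradiction.

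Now let $\theta$ be interior. Then $(\theta,d)$ determines $h$ and $y$. The vectors $\theta$, $\theta d$ and $h$ form a basis, because $h/\theta$ is orthogonal to $\mathbf 1$ and $d$ in $L^2(\theta)$. The derivative of the four-vertex path gives
$$\big(h(d+\bar d)\big)^\top M(\theta d)=0 .$$
The vector $h(d+\bar d)$ has sum zero and is not parallel to $h$, so it is outside the span of $\theta$ and $h$. This equation therefore determines $(\theta d)^\top M(\theta d)$. Hence all entries of $M$ lie in $\mathbb Q(\theta,d)$, whose transcendence degree is at most five. This is again a contradiction. ∎

**Lemma C.2 (injectivity).** *For generic $M$, the map $F_{\le5}$ is injective on $\Theta_3$.*

*Proof.* Suppose that $\theta\ne\theta'$ and $\mathcal D_5=0$. Let $d':=M\theta'$. The law $\mu$ of $d$ under $\theta$ and the law $\mu'$ of $d'$ under $\theta'$ share four moments.

*Case 1: $\mu=\mu'$ has three atoms.* Then $\theta'=\pi\theta$ and $d'=\pi d$ for a permutation matrix $\pi$. So $(\pi^\top M\pi-M)\theta=0$. For a 3-cycle this matrix is invertible, as its determinant is nonzero at a diagonal $M$ with distinct entries. For the transposition $(1\,2)$, the third row gives $(M_{13}-M_{23})(\theta_1-\theta_2)=0$. Then $\theta'=\theta$.

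*Case 2: $\mu=\mu'$ has at most two atoms.* With one atom, both points are equitable with the same $c_S$, and so they coincide.

With two atoms, let $\nu_1,\nu_2$ be the conditional laws of the meaning under $\theta$ given each atom, and define $\nu'_1,\nu'_2$ in the same way. The indicators of the atoms are affine in $d$, so
$$\nu_i^\top M\nu_j=\nu_i'^\top M\nu'_j\qquad(i,j\in\{1,2\}).$$

Suppose that $\nu_1=\mathsf e_a$ and $\nu_1'=\mathsf e_{a'}$ are both point masses. Then $M_{aa}=M_{a'a'}$, so $a=a'$. The equation for $(i,j)=(1,2)$ gives $\nu_2=\nu_2'$, so $\theta=\theta'$. The same applies to the index $2$.

Otherwise we may assume that $\nu_1=\mathsf e_a$ and $\nu'_2=\mathsf e_{a'}$, and that neither $\nu_2$ nor $\nu_1'$ is a point mass.

If $a=a'$, the equation for $(1,2)$ gives $\nu_2=\nu_1'$. Then $\mathsf e_a$ lies in the span of $\theta$ and $\theta'$. Both $d$ and $d'$ take equal values at the two other meanings $b$ and $c$, so $M_{ab}=M_{ac}$, which is false.

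If $a=1$ and $a'=2$, write $\nu_2=x\mathsf e_2+(1-x)\mathsf e_3$ and $\nu_1'=x'\mathsf e_1+(1-x')\mathsf e_3$, with $0<x,x'<1$. The equations for $(1,1)$ and $(2,2)$ make $x$ and $x'$ algebraic over the entries other than $M_{12}$. The equation for $(1,2)$ reads
$$xM_{12}+(1-x)M_{13}=x'M_{12}+(1-x')M_{23}.$$
It forces $x=x'$ and then $M_{13}=M_{23}$, which is false.

*Case 3: $\mu\ne\mu'$.* A nonzero signed measure that annihilates all quartic polynomials has at least six atoms. So the six numbers $d_b,d'_b$ are distinct. Put
$$p(x):=\prod_b(x-d_b),\qquad \tilde p(x):=\prod_b(x-d'_b),\qquad \Pi:=p\tilde p .$$
Then $\mu-\mu'$ is a multiple of the fifth divided difference, that is, $\theta_b=\kappa/\Pi'(d_b)$ and $\theta'_b=-\kappa/\Pi'(d'_b)$ for some $\kappa$. In particular $\theta$ and $\theta'$ have entries in $\mathbb Q(d,d')$. The identity $\theta^\top d'=\theta'^\top d$ becomes
$$\sum_b\Big(\frac{d_b'}{\Pi'(d_b)}+\frac{d_b}{\Pi'(d'_b)}\Big)=0. \tag{14}$$
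The left side tends to infinity when $d_1-d_2\to0$ while all other differences stay away from zero. So (14) is a nontrivial relation, and $\operatorname{trdeg}\mathbb Q(d,d')\le5$.

Let $w:=\theta\times\theta'$ be the cross product. We can write $M=M^0+\lambda ww^\top$ with $M^0$ defined over $\mathbb Q(d,d')$. Genericity forces $\operatorname{trdeg}\mathbb Q(d,d')=5$ and $\lambda$ transcendental over this field. The equations for the four-vertex path and the spider therefore hold identically in $\lambda$.

Write $w=f(d)=\tilde f(d')$ with polynomials $f,\tilde f$ of degree at most two. The measures $\mu$ and $\mu'$ induce the same inner product on such polynomials. Both $f$ and $\tilde f$ have mean zero, and the coefficients of $\lambda$ give
$$\langle f,x\rangle\langle f,x^j\rangle=\langle\tilde f,x\rangle\langle\tilde f,x^j\rangle\qquad(j=1,2).$$
If $\langle f,x\rangle\ne0$, this implies $\tilde f=\pm f$. Otherwise $f$ and $\tilde f$ are both multiples of $p-\tilde p$, which spans the orthogonal complement of $1$ and $x$. Since
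$$\prod_b(p-\tilde p)(d_b)=\prod_b(p-\tilde p)(d'_b)\ne0 ,$$
comparing the two expressions for $w_1w_2w_3$ gives $\tilde f=f$.

In all cases $f(d_b)=\pm f(d'_b)$, with the same sign for every $b$. If the sign is plus or $f$ is linear, then $d_b+d_b'$ does not depend on $b$. This gives transcendence degree at most four.

Otherwise the three points $(d_b,d'_b)$ lie on a circle centered on the diagonal. Such configurations form a five-dimensional family with a rational parametrization over $\mathbb Q$. Relation (14) is nontrivial on this family: let the first point approach the mirror image of the second in the horizontal diameter. Again the transcendence degree is at most four, a contradiction. ∎

**Lemma C.3 (entropy gaps).** *For almost every $M$, the double pairs with $[H]\ne0$ are dense among all double pairs.*

*Proof.* Decompose the semialgebraic set of triples $(M,\theta,\theta')$ with $\theta\neq\theta'$ and $\mathcal D_4=0$ into analytic cells, cylindrically over $M$ and with constant supports [7]. Discard the cells that lie over null sets of channels. On each remaining cell $[H]$ is analytic. If it is not identically zero there, Fubini's theorem gives the required density in the fiber over almost every $M$.

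Suppose then that $[H]\equiv0$ on some remaining cell. Take an analytic semialgebraic section $M\mapsto(\theta,\theta')$ over an open set $O$. Shrink $O$ so that the section is a submersion onto a connected manifold $\mathcal X$ of some dimension $k$. Shrink it further so that on $O$ the entries of $M$ are distinct, and $M$ and the matrices $\pi^\top M\pi-M$ for 3-cycles $\pi$ are invertible. The fibers of the section have dimension $6-k$.

*Step 1: $k\le2$.* Let $k\geq1$, and let $x_1,\dots,x_s$ be the nonzero coordinates of $(\theta,\theta')$. Choose a maximal subset $y_1,\dots,y_\ell$ of the functions $\log x_i$ that is linearly independent over $\mathbb Q$ modulo constants. Then $\log x=\text{const}+\sum_jy_ja_j$ with independent vectors $a_j\in\mathbb Q^s$.

Ax's theorem [5] states that, for such analytic functions, $\mathbb C(y,e^y)$ has transcendence degree over $\mathbb C$ at least $\ell$ plus the rank of the Jacobian of $y$. That rank is $k$, which is also the transcendence degree of $\mathbb C(x)$. So the $y_j$ are algebraically independent over $\mathbb C(x)$.

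The identity $[H]=0$ now splits, and yields $\ell$ independent homogeneous linear equations for $x$. Together with $\sum_ix_i=2$, this gives $k\le s-\ell-1$.

Moreover $\ell\ge k+1$. Otherwise $\log\mathcal X$ would contain a segment, on which $\sum_ix_i$ would be strictly convex. Hence $2k\le s-2$. So $k\le2$, and $k=2$ requires both points to be interior.

*Step 2: $k\le1$ is impossible.* Put $h=\theta-\theta'$ and $u=\theta+\theta'$. The edge equation confines a fiber to the hyperplane $h^\top Mu=0$. A fiber of dimension at least five is open in that hyperplane, so the equation of the three-vertex path holds on all of it.

Test it on $M=zz^\top$ with $z\perp h$ or $z\perp u$. This shows that $\sum_bh_bz_b^2$ vanishes on both planes, so it equals $\kappa(h^\top z)(u^\top z)$ for some $\kappa\neq0$. Comparing coefficients gives
$$h_b=\kappa h_bu_b,\qquad h_au_b+h_bu_a=0\quad(a\ne b).$$
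Take $a\ne b$ with $h_ah_b\ne0$. Then $u_a=u_b$ and $h_a=-h_b$, and the third coordinates of $h$ and $u$ vanish. The hyperplane is therefore $M_{aa}=M_{bb}$, which misses $O$.

*Step 3: $k=2$ is impossible.* Fix a four-dimensional fiber, and let $w=\theta\times\theta'$. On the fiber, $d$ and $d'$ have a common mean and a common variance. The variance is positive because $M$ is invertible.

The standardized vectors $z$ and $z'$ lie on the unit circles of the mean-zero planes of $L^2(\theta)$ and $L^2(\theta')$. They satisfy $\theta'^\top z=\theta^\top z'$, which defines a curve. The mean, the variance and $(z,z')$ determine $M$ up to multiples of $ww^\top$. So the fiber contains a segment in the direction $ww^\top$ over each point of some arc of that curve.

Along these segments the four-vertex path gives $\langle w,z\rangle_\theta=\pm\langle w,z'\rangle_{\theta'}$. The functionals $\theta'^\top z$ and $\langle w,z\rangle_\theta$ are independent on the mean-zero plane, and so are their primed versions. Hence on a subarc $z'=Uz$ for a fixed linear isomorphism $U$.

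The map $U$ preserves second and third moments on this arc, and so everywhere. Extended by $U\mathbf 1=\mathbf 1$, it preserves the inner product and the trilinear form $\langle fg,h\rangle$. It is therefore an algebra isomorphism, that is, a permutation $\pi$. So $\theta'=\pi\theta$ and $d'=\pi d$. Case 1 of Lemma C.2 excludes this on $O$. ∎

## Appendix D Proof of Proposition 5

Take $\delta_1\ge1$, and split the answers into two halves.

*A preliminary labeling.* On the first half, let $\hat z$ minimize $\sum_{i<j}(X_{ij}-M_{z_iz_j})^2$. Put $E_{ij}:=M_{\hat z_i\hat z_j}-M_{Z_iZ_j}$. Minimality gives
$$\|E\|^2\le2\sum_{i<j}(X_{ij}-M_{Z_iZ_j})E_{ij}.$$
Apply Hoeffding's inequality [19] with a union bound over at most $K^n$ labelings. With probability at least $1-e^{-n}$ we obtain $\|E\|^2\le Cn/\Delta^2=Cn^2/\delta$.

Two answers that both have meaning $a$ and label $b\ne a$ give $E_{ij}=M_{bb}-M_{aa}\ne0$. So on this event at most $C(1+n/\sqrt\delta)$ answers are mislabeled.

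Let $a$ be the most frequent label in $\hat z$, let $I$ be the set of answers carrying it, and put
$$g_b:=\frac1{|I|}\sum_{j\in I}M_{bZ_j}.$$
Then $|I|\ge cn$. Let $\eta$ be a quarter of the smallest gap between the distinct entries of $M$. For large $\delta_1$ and $n$, on the same event, $|g_b-M_{ba}|\le\eta$ for every $b$.

*Moments.* For $k\le2K$, let $\widehat m_k$ be the average of $X_{ij_1}\cdots X_{ij_k}$ over $i$ in the second half and distinct $j_1,\dots,j_k\in I$. Condition on the meanings and verdicts inside the first half. Then $\widehat m_k$ is an average of i.i.d. terms, one for each $i$, with mean $\sum_b\theta_bg_b^k+O(1/n)$.

Each term has bounded second moment. Indeed, the pairs of tuples that share $s$ indices contribute $O((1/n+1/\delta)^s)$.

*Inversion.* Choose $\widehat\theta\in\Theta_K$ and $\hat g$ with $|\hat g_b-M_{ba}|\le\eta$ to minimize
$$\max_{k\le2K}\Big|\sum_b\widehat\theta_b\hat g_b^k-\widehat m_k\Big| .$$
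The measures $\sum_b\widehat\theta_b\delta_{\hat g_b}$ and $\sum_b\theta_b\delta_{g_b}$ then have their first $2K$ moments within some $\zeta$ of each other, where $\mathbb E\zeta^2\le C/n$.

Integrating $\prod_b(x-g_b)^2$ against both measures gives
$$\sum_b\widehat\theta_b(\hat g_b-g_b)^2\le C\zeta .$$
Next integrate the Hermite polynomial that equals one at $g_b$, vanishes at the other nodes and has zero derivative at all nodes. This gives $|\widehat\theta_b-\theta_b|\le C\zeta$.

Finally $|H(\widehat\theta)-H(\theta)|\le C(|\widehat\theta-\theta|+1/n)\log n$. The exceptional event contributes $O(e^{-n})$, so the risk is at most $Cn^{-1}\log^2n$. ∎
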